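\documentclass{llncs}

\usepackage{amsmath, amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}

\newcommand{\bs}{\setminus}
\newcommand{\hw}{\widehat{w}}
\newcommand{\note}[1]{\hfill \texttt{//} #1}

\begin{document}
\mainmatter

\title{Hypergraph $b$-Matching via Degree Counting \\and Local Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An instance of $k$-hypergraph $b$-matching consists of weighted sets with at
most $k$ elements each, and asks for a heaviest selection of them that uses no
element $v$ more than $b_v$ times. Parekh and Pritchard showed by iterated
packing that the natural linear program can be rounded in polynomial time at a
loss of a factor $k-1+\tfrac1k$. We give a short proof of their theorem. The
linear program is solved once, and only to make the hypergraph sparse. On a
sparse hypergraph, an explicit formula in the vertex degrees gives edge weights
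under which every maximal $b$-matching attains the desired ratio. This is
checked by double counting, and the local ratio method then handles arbitrary
weights.

By a separate short argument we also recover their ratio of $k-1$ for bipartite
hypergraphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-hypergraph} $(V,E)$ has edges that are nonempty subsets of $V$ of
size at most $k$. In the $b$-matching problem each edge $e$ comes with a
rational weight $w_e\ge0$ and a \emph{capacity} $c_e$, which is a nonnegative
integer or $\infty$, and each vertex $v$ comes with a nonnegative integer
\emph{limit} $b_v$. The task is to find a best integral solution of
\begin{equation}\label{eq:lp}
\max\{\,w\cdot x \;:\; Ax\le b,\ 0\le x\le c\,\},
\end{equation}
where $A$ is the vertex--edge incidence matrix. Feasible solutions of the linear
program \eqref{eq:lp} are called \emph{fractional $b$-matchings}, and integral
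ones are called \emph{$b$-matchings}. When all capacities are $1$ we view a
$b$-matching as a set of edges. We write $\delta(v)$ for the set of edges
containing $v$, $d_v=|\delta(v)|$ for the degree of $v$, $\chi_F$ for the 0-1
vector of a set $F$, and $x(F)=\sum_{e\in F}x_e$.

Following \cite{PP15}, we call a polynomial-time algorithm an
\emph{LP-relative $\alpha$-approximation} if it always outputs a $b$-matching
whose weight is at least the optimum of \eqref{eq:lp} divided by $\alpha$. Such
an algorithm also shows that the integrality gap is at most $\alpha$.

\subsection{Results}

Our aim is a simple proof of the main theorem of Parekh and Pritchard.
Throughout, $\rho:=k-1+\tfrac1k$.

\begin{theorem}[\cite{PP15}]\label{thm:main}
With arbitrary capacities, $k$-hypergraph $b$-matching has a deterministic
LP-relative $\rho$-approximation algorithm.
\end{theorem}

\noindent
The factor $\rho$ cannot be lowered when $k-1$ is a prime power \cite{FKS93}.
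The new ingredient in our proof is the weight function
\begin{equation}\label{eq:layer}
\hw_e:=1+\sum_{v\in e}\frac{d_v-b_v}{b_v}.
\end{equation}
After a routine reduction we may assume that $1\le b_v\le d_v$ and
$|V|\ge|E|$. Then every maximal $b$-matching has $\hw$-weight at least $|E|$,
and every fractional $b$-matching has $\hw$-weight at most $\rho|E|$. Each claim
takes a few lines, and the local ratio method does the rest. The only result we
use without proof is that an optimal extreme point of a linear program over a
nonempty rational polytope can be found in polynomial time \cite{Sch86}.

A hypergraph is \emph{bipartite} if some vertex set $U$ meets each edge in
exactly one vertex. The applications in \cite{PP15}, to bounded-color matching
and to auctions, rest on a sharper bound for this class. We reprove it in the
last section, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[\cite{PP15}]\label{thm:bip}
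For $k\ge2$ and arbitrary capacities, bipartite $k$-hypergraph $b$-matching has
a deterministic LP-relative $(k-1)$-approximation algorithm.
\end{theorem}

\subsection{Related Work}

\paragraph{Hypergraph matching.}
When $b=1$, the bound $\rho$ on the integrality gap is due to F\"uredi
\cite{Fur81} for unit weights and to F\"uredi, Kahn and Seymour \cite{FKS93} for
general weights. Chan and Lau \cite{CL12} made it algorithmic, by applying
fractional local ratio to an edge order found from vertices of small degree.
Like these works, we rely on the sparsity of an optimal extreme point.

\paragraph{Hypergraph $b$-matching.}
The proof of Theorem~\ref{thm:main} in \cite{PP15} packs the edges one at a
time, in a similar order, into a scaled convex combination of $b$-matchings. It
maintains two invariants on how the degree of each vertex is distributed over
the combination, with one case analysis to preserve them and another to show
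that each edge fits. Our proof has no such combination, invariants or cases.

Anegg, Angelidakis and Zenklusen \cite{AAZ21} showed that, for unit capacities
and any fractional $b$-matching $x$, the greedy solution $M$ satisfies
$\sum_{e\in M}(k-(k-1)x_e)w_e\ge w\cdot x$. By itself this gives the ratio $k$.
Cong and Zhao \cite{CZ26} recently used the same coefficients to obtain the
ratio $\rho$ for all $k$-matchoids, which include $b$-matchings with unit
capacities. Theirs is the simplest earlier proof that we know, and the closest
to ours. At each level of a local ratio recursion they solve the current LP,
take an optimal extreme point $x$, and subtract a multiple of the weights
$k-(k-1)x_e$. To analyze these weights they deduce from the tight constraints
that $x$ has at most $k\,x(E)$ nonzero coordinates, and then apply the
Cauchy--Schwarz inequality.

We use the same recursion, and like \cite{AAZ21,CZ26} we charge rejected edges
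to saturated vertices. The difference is that the weights \eqref{eq:layer} do
not depend on any LP solution. This removes the LP from the recursion, and with
it the analysis of tight constraints and the quadratic estimate. All that we
keep from the extreme point is that linearly independent edges cover at least as
many vertices as there are edges. We do not recover the extension to matchoids.

\paragraph{Other work.}
The local ratio method is due to Bar-Yehuda and Even \cite{BE85}, and its
fractional form to Bar-Yehuda et al.~\cite{BHNSS06}. Subtracting weights
proportional to degrees is a familiar step for vertex cover \cite{Cla83}. For
$b=1$, our lower bound on $\hw$ is essentially the standard observation that the
closed neighborhoods of a maximal independent set cover a graph. The algorithm
we use for Theorem~\ref{thm:bip} is the streaming algorithm of Huang and Sellier
\cite{HS21}, run in the edge order of \cite{PP15}. They prove a ratio of $k$
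against the integral optimum for an arbitrary order; what we add is the
comparison with the LP.

\medskip
Section~\ref{sec:reduce} passes to sparse instances and Section~\ref{sec:lr}
completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:bip} proves
Theorem~\ref{thm:bip}.

\section{Reduction to Sparse Instances}\label{sec:reduce}

We begin with the standard step of fixing the integer part of an extreme point,
as in \cite{PP15}.

\begin{definition}
An instance is \emph{reduced} if all capacities equal $1$, all limits are at
least $1$, all edges have size exactly $k$, and the columns of $A$ are linearly
independent.
\end{definition}

\noindent
A reduced instance has $|V|\ge|E|$, and it stays reduced when edges or isolated
vertices are deleted.

\begin{lemma}\label{lem:reduce}
Let $\alpha\ge1$. Suppose that, given a reduced instance and a fractional
$b$-matching $x$ in it, we can find in polynomial time a $b$-matching $M$ with
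$\alpha\,w(M)\ge w\cdot x$. Then all instances admit an LP-relative
$\alpha$-approximation. The same implication holds within the class of bipartite
instances.
\end{lemma}

\begin{proof}
Compute an optimal extreme point $x^*$ of \eqref{eq:lp}. Put
$z:=\lfloor x^*\rfloor$ and $x:=x^*-z$, and let $F$ be the support of $x$. Since
$0<x^*_e<c_e$ for $e\in F$, the columns of $A$ indexed by $F$ are independent:
if $Ay=0$ for a nonzero $y$ supported on $F$, then $x^*\pm\varepsilon y$ would
both be feasible for small $\varepsilon>0$.

Keep only the edges of $F$ and the vertices they cover, with capacities $1$ and
limits $b-Az$. Then $x$ is feasible, so these limits are positive integers. Pad
each edge to size $k$ with new vertices of degree $1$ and limit $1$. This
preserves the feasible solutions, independence and
bipartiteness,\footnote{Both of our ratios grow with $k$, so we may assume
$k\le\max\{|V|,2\}$, and the padding has polynomial size.} and the result is a
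reduced instance. Find $M\subseteq F$ as in the hypothesis. Then $z+\chi_M$
respects the original limits, and it respects the capacities because it is at
most $\lceil x^*\rceil$. Finally,
$\alpha\,w\cdot(z+\chi_M)\ge w\cdot z+w\cdot x=w\cdot x^*$. \qed
\end{proof}

\section{Local Ratio and $k$-Hypergraph $b$-Matching}\label{sec:lr}

A $b$-matching is \emph{maximal} if no further edge can be added to it. The next
lemma is the heart of the proof.

\begin{lemma}\label{lem:layer}
In a reduced instance with $b_v\le d_v$ for all $v$, the weights
\eqref{eq:layer} satisfy
(i) $\hw(M)\ge|E|$ for every maximal $b$-matching $M$, and
(ii) $\hw\cdot x\le\rho|E|$ for every fractional $b$-matching $x$.
\end{lemma}

\begin{proof}
For any vector $x$ we have
\begin{equation}\label{eq:expand}
\hw\cdot x=x(E)+\sum_{v\in V}\frac{d_v-b_v}{b_v}\,x(\delta(v)),
\end{equation}
and the coefficients in the sum are nonnegative.

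(i) Call $v$ \emph{saturated} if it lies in $b_v$ edges of $M$; it then lies in
exactly $d_v-b_v$ edges outside $M$. By maximality, every edge outside $M$
contains a saturated vertex. So \eqref{eq:expand} with $x=\chi_M$ gives
\[
\hw(M)\ \ge\ |M|+\sum_{v\text{ saturated}}(d_v-b_v)\ \ge\ |M|+|E\bs M|\ =\ |E|.
\]

(ii) Summing the constraints $x(\delta(v))\le b_v$ gives $k\,x(E)\le b(V)$. Also
$\sum_v d_v=k|E|$ and $b(V)\ge|V|\ge|E|$. So \eqref{eq:expand} gives
\[
\hw\cdot x\ \le\ \frac{b(V)}{k}+\sum_{v\in V}(d_v-b_v)
\ =\ k|E|-\Bigl(1-\frac1k\Bigr)b(V)\ \le\ \rho|E|. \tag*{$\square$}
\]
\end{proof}

Algorithm~\ref{alg:lr} subtracts from $w$ as much of $\hw$ as it can, and
recurses without an edge whose weight has dropped to zero. It never looks at a
fractional solution.

\begin{algorithm}
\caption{$\mathrm{LR}(V,E,b,w)$ \note{for reduced instances}}\label{alg:lr}
\begin{algorithmic}[1]
\State If $E=\varnothing$, return $\varnothing$.
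\State Delete isolated vertices and replace each $b_v$ by $\min\{b_v,d_v\}$.
       \label{line:trim}
\State Compute $\hw$ from \eqref{eq:layer} and choose $e$ minimizing
       $\lambda:=w_e/\hw_e$.
\State Set $w':=w-\lambda\hw$. \note{$w'\ge0$ and $w'_e=0$}
\State Set $M':=\mathrm{LR}(V,E\bs\{e\},b,w')$.
\State Return $M'\cup\{e\}$ if it is a $b$-matching, and $M'$ otherwise.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:lr}
On a reduced instance, Algorithm~\ref{alg:lr} returns a maximal $b$-matching $M$
such that $\rho\,w(M)\ge w\cdot x$ for every fractional $b$-matching $x$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $E=\varnothing$ being trivial. Since all
capacities are $1$, line~\ref{line:trim} does not change the integral or
fractional $b$-matchings, and after it Lemma~\ref{lem:layer} applies. By
induction $M'$ is maximal in $E\bs\{e\}$, so $M$ is maximal in $E$. Therefore
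\[
\rho\,w'(M)\ge w'\cdot x \qquad\text{and}\qquad \rho\,\hw(M)\ge\hw\cdot x,
\]
the first by induction and $w'_e=0$, the second by Lemma~\ref{lem:layer}. As
$w=w'+\lambda\hw$ with $\lambda\ge0$, the claim follows. \qed
\end{proof}

It remains to bound the running time. With $m$ edges there are $m$ levels of
recursion. At each of them $b_v\le d_v\le m$, so $m!\,\hw$ is an integer vector
with entries at most $m!\,km$. If $q$ is a common denominator for $w$, then
$q\,m!\,\hw_e$ is one for $w'$, and $0\le w'\le w$. Thus all numbers keep
polynomial length. Lemmas~\ref{lem:reduce} and~\ref{lem:lr} now prove
Theorem~\ref{thm:main}.

\section{Clones and Bipartite $k$-Hypergraph $b$-Matching}\label{sec:bip}

Let $k\ge2$, and fix a reduced bipartite instance and a fractional $b$-matching
$x$ in it. Bipartiteness enters only through the following fact from
\cite{CL12,PP15}.

\begin{lemma}\label{lem:degree}
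If $E\ne\varnothing$, then some vertex $u$ has $1\le d_u\le k-1$.
\end{lemma}

\begin{proof}
Delete isolated vertices. The rows of $A$ outside $U$ add up to $k-1$ times the
sum of the rows in $U$. So the rows are dependent while the columns are
independent. Hence $|V|>|E|$, and the average degree $k|E|/|V|$ is less than
$k$. \qed
\end{proof}

To exploit a single vertex of small degree, we use a recursion that deals with
one edge at a time. As before we may assume $b_v\le d_v$ at the outset. Give each
vertex $v$ a set $S_v$ of $b_v$ \emph{clones}, and let $S=\bigcup_v S_v$. An
\emph{allocation} is a set $M$ of edges together with pairwise disjoint sets
$C_e$, $e\in M$, where $C_e$ consists of one clone of each vertex of $e$. Any
such $M$ is a $b$-matching. Given \emph{prices} $p$ on $S$, the \emph{profit} of
the allocation is $\sum_{e\in M}(w_e-p(C_e))$. Algorithm~\ref{alg:clone} offers
each edge its cheapest clones and raises their prices, as in \cite{HS21}. The
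clones stay fixed during the recursion, while $x$, $\delta$ and degrees refer to
the current edge set.

\begin{algorithm}
\caption{$\mathrm{Allocate}(E,p)$ \note{for reduced bipartite instances}}
\label{alg:clone}
\begin{algorithmic}[1]
\State If $E=\varnothing$, return the empty allocation.
\State Choose $u$ as in Lemma~\ref{lem:degree}, and an edge $e\in\delta(u)$ of
       largest $x$-value.
\State For $v\in e$ let $s_v$ be a cheapest clone of $v$, and put
       $C:=\{s_v : v\in e\}$.
\State Set $g:=\max\{0,\,w_e-p(C)\}$ and $p':=p+g\chi_C$.
\State Compute $\mathrm{Allocate}(E\bs\{e\},p')$.
\State If $g>0$ and this allocation uses no clone in $C$, add $e$ with
       $C_e:=C$. Return the allocation.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:clone}
Let $y\in[0,1]^S$ satisfy $y(S_v)=x(\delta(v))$ for all $v$. Then
$\mathrm{Allocate}(E,p)$ has profit at least $(w\cdot x-p\cdot y)/(k-1)$ at
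prices $p$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. If $E=\varnothing$ then $y=0$ and both sides vanish.
Otherwise let $x'$ be $x$ with the coordinate $e$ removed. Obtain $y'\ge0$ from
$y$ by removing a total of $x_e$ from $S_v$ for each $v\in e$, taking as much as
possible from $s_v$. Then $x'$ and $y'$ satisfy the hypothesis for
$E\bs\{e\}$. We have $y'_{s_v}\le1-x_e$ for every $v\in e$, and
$y'_{s_u}\le x(\delta(u))-x_e\le(k-2)x_e$ by the choice of $u$ and $e$. Hence
\[
x_e+y'(C)\ \le\ x_e+(k-2)x_e+(k-1)(1-x_e)\ =\ k-1.
\]
Since each $s_v$ is cheapest in $S_v$, we have $p\cdot(y-y')\ge x_e\,p(C)$, and
so
\[
(w\cdot x-p\cdot y)-(w\cdot x'-p'\cdot y')
\ \le\ x_e\bigl(w_e-p(C)\bigr)+g\,y'(C)\ \le\ (k-1)g.
\]
It now suffices to show that the profit of the output at prices $p$ exceeds that
of the recursive allocation at prices $p'$ by at least $g$. This is clear if
$g=0$. If the recursive allocation uses a clone in $C$, then returning from $p'$
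to $p$ saves at least $g$. Otherwise $e$ is added and earns $g$. \qed
\end{proof}

Run the algorithm with $p=0$, so that profit is weight, and apply
Lemma~\ref{lem:clone} with $y_s=x(\delta(v))/b_v$ for $s\in S_v$. The resulting
$b$-matching $M$ has $(k-1)\,w(M)\ge w\cdot x$. The running time is polynomial,
since there are at most $k|E|$ clones and all prices are integer combinations of
the weights lying in $[0,\max_e w_e]$. With Lemma~\ref{lem:reduce}, this proves
Theorem~\ref{thm:bip}.

\end{document}
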